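\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Strong Chv\'atal rank of half-integral systems\\ without the Gerards--Schrijver minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Ffam}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hM}{\hat{M}}
\newcommand{\nd}[1]{\mathsf{#1}}

\begin{document}
\maketitle

\begin{abstract}
Gerards and Schrijver conjectured that a totally half-modular matrix has strong
Chv\'atal rank at most one if and only if it has neither of two matrices, $A_3$ and $A_4$,
as a minor. Del Pia recently found counterexamples, one of which has largest
subdeterminant four. We prove that the conjecture is true for every matrix whose
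subdeterminants are smaller than four in absolute value. This determines
the bounds on subdeterminants under which the conjecture holds, and it characterizes the
totally bimodular matrices with the Edmonds--Johnson property by a single excluded minor.
The proof rounds half-integral extreme points along odd circuits, using a min-max theorem
for odd directed circuits in regular matroids.
We also prove that, in general, excluding $A_3$ and $A_4$ gives no constant bound on the rank:
there are $n\times n$ totally half-modular matrices without these minors whose strong
Chv\'atal rank is $\Omega(\log n)$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\subsection{The Gerards--Schrijver conjecture}

Many linear programming relaxations in combinatorial optimization have half-integral extreme
points, and some of them become integral after one round of cutting planes.
The matching polytope is the standard example. This paper studies which constraint matrices
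behave in this way for all right-hand sides.

Let $P\subseteq \Rset^n$ be a rational polytope, and let $P_I$ be the convex hull of
$P\cap \Zset^n$. If $c\in\Zset^n$ and $cx\le\delta$ is valid for $P$, then
$cx\le\lfloor\delta\rfloor$ is a \emph{Chv\'atal--Gomory cut}. The points of $P$ that satisfy all
these cuts form a rational polytope $P'$, the \emph{Chv\'atal closure} (see~\cite{Schrijver86}).
Put $P^{(0)}=P$ and $P^{(t+1)}=(P^{(t)})'$. The \emph{Chv\'atal rank} of $P$ is the least $t$ with
$P^{(t)}=P_I$. The \emph{strong Chv\'atal rank} of an integer matrix $A$ is the largest Chv\'atal
rank of a polytope
\begin{equation}\label{eq:system}
\{x\in\Rset^n \colon b\le Ax\le b',\ l\le x\le l'\}
\end{equation}
with integer vectors $b,b',l,l'$. This rank is zero exactly for totally unimodular matrices.
If it is at most one, then $A$ has the \emph{Edmonds--Johnson property}.

An integer matrix is \emph{totally half-modular} if the inverse of each nonsingular square
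submatrix is half-integral. For such a matrix, all extreme points of \eqref{eq:system} are
half-integral. A \emph{minor} of $A$ is a matrix obtained by a sequence of the following operations:
\begin{itemize}
\item deleting, permuting, or negating rows or columns;
\item dividing by two a row whose entries are all even;
\item pivoting, that is, replacing
$\left(\begin{smallmatrix}1&g\\ f&D\end{smallmatrix}\right)$ by
$\left(\begin{smallmatrix}-1&g\\ f&D-fg\end{smallmatrix}\right)$.
\end{itemize}
Both total half-modularity and the Edmonds--Johnson property are inherited by minors. The matrices
\[
A_3=\begin{pmatrix}1&2&0\\1&2&2\\1&0&2\end{pmatrix},\qquad
A_4=\begin{pmatrix}2&1&1&0\\2&1&0&1\\2&0&1&1\end{pmatrix}
\]
are totally half-modular and lack the Edmonds--Johnson property. For these facts,
see~\cite{DelPia09,DelPia26}. Gerards and Schrijver conjectured that a totally half-modular matrix
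has the Edmonds--Johnson property if and only if it has no minor equal to $A_3$ or $A_4$
(see~\cite{DelPia09,DelPiaMZ18}).

The conjecture is known to hold for several classes defined by graphs. Edmonds and
Johnson~\cite{EdmondsJ73} treated matrices whose columns have $\ell_1$-norm at most two, and Gerards
and Schrijver~\cite{GerardsS86} treated their transposes. Later results cover integral binet
matrices~\cite{AppaKPP07} and two classes of incidence matrices in which some columns are
doubled~\cite{DelPiaZ09,DelPiaMZ18}. In November 2026, Del Pia~\cite{DelPia26} disproved the
conjecture. He gave three counterexamples, of sizes $5\times 6$, $5\times 6$, and $5\times 7$.
The first is
\[
A_6=\begin{pmatrix}
0&0&1&-1&0&0\\
0&1&1&0&2&0\\
0&1&0&1&0&2\\
1&0&1&0&2&0\\
1&0&0&1&0&2
\end{pmatrix}.
\]
It arises from a totally unimodular matrix by doubling the last two columns, so its
subdeterminants are at most four in absolute value.

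The nonzero subdeterminants of a totally half-modular matrix are powers of two up to sign.
Hence exactly one level lies between total unimodularity and this counterexample.
We call an integer matrix \emph{totally bimodular} if all its subdeterminants belong to
$\{0,\pm1,\pm2\}$. Such a matrix is totally half-modular by Cramer's rule, and the associated integer
programs can be solved in strongly polynomial time~\cite{ArtmannWZ17}. Our first result settles the
conjecture at this level.

\begin{theorem}\label{thm:bimodular}
A totally bimodular matrix has the Edmonds--Johnson property if and only if it has no minor equal
to $A_4$.
\end{theorem}

Thus the conjecture holds for matrices with subdeterminants at most $\Delta$ in absolute value
if and only if $\Delta<4$. Unlike the earlier positive results, Theorem~\ref{thm:bimodular} does not
require the matrix to come from a graph. For example, it has the following consequence.

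\begin{corollary}\label{cor:oneline}
The conjecture holds for every totally half-modular matrix that becomes totally unimodular after
one row or one column is deleted.
\end{corollary}

The matrix $A_6$ shows that one column cannot be replaced by two here.

A familiar special case illustrates the proof of Theorem~\ref{thm:bimodular}. Consider the
inequalities $x_i+x_{i+1}\le 1$ around an odd cycle, and their extreme point $(1/2,\ldots,1/2)$.
For each edge, there is one rounding of this point that leaves slack one on that edge and no
slack elsewhere. The odd cycle inequality, a Chv\'atal--Gomory cut, says that the total slack is at
least one. Therefore the slack vector of any point in the closure dominates a convex combination
of the slack vectors of the roundings.

In general, the tight constraints are linearly dependent, and the slack vectors are the nonnegative
circulations of a regular matroid. The roundings correspond to \emph{directed} circuits of odd parity,
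whereas the cuts correspond to sets that meet \emph{all} odd circuits. We prove that, in the absence
of $A_4$, the packing number of the former equals the minimum weight of the latter
(Theorem~\ref{thm:packing}). The rounding step is due to Veselov and Chirkov~\cite{VeselovC09}, and
the description of a bimodular extreme point by a parity constraint also appears
in~\cite{ArtmannWZ17}. Handling parity by flows in a regular matroid, with the Fano matroid or its dual
as an exceptional piece, follows the approach of Gerards~\cite{Gerards89,Gerards90} for signed graphs.

\subsection{Matrices of large strong Chv\'atal rank}

Finitely many counterexamples leave room for a weaker form of the conjecture, namely that
excluding $A_3$ and $A_4$ bounds the strong Chv\'atal rank by two, or by some other constant.
Our second result refutes this as well, even if $A_6$ is also excluded.

\begin{theorem}\label{thm:unbounded}
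For each $k\ge 2$, there is a totally half-modular $5k\times 5k$ matrix $B_k$ that has no minor equal
to $A_3$, $A_4$, or $A_6$, and whose strong Chv\'atal rank is larger than
$\frac{1}{17}\log_2\frac{k+1}{3}$.
\end{theorem}

The matrix $B_k$ is a chain of small blocks. Each block contains the $K_{2,3}$ configuration that
occurs in Del Pia's example, and we use his encoding of matrices by graphs~\cite{DelPia26} to
control the minors. Merely repeating a counterexample does not increase the rank, because the
Chv\'atal rank of a product of polytopes is at most the largest rank of a factor. Our blocks are linked by
parities. An integer point determines a sequence of bits, and a suitable average of two such points
records only the differences between consecutive bits. We construct a fractional point that imitates
a random sequence with bias $2/3$ from the left and one with bias $1/3$ from the right.
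Cutting planes need logarithmically many rounds to detect the inconsistency.

\subsection{Structure of this paper}

Section~\ref{sec:preliminaries} collects facts on minors and regular spaces.
Section~\ref{sec:extreme} describes the fractional extreme points of totally bimodular systems.
Section~\ref{sec:packing} proves the min-max theorem and derives Theorem~\ref{thm:bimodular} and
Corollary~\ref{cor:oneline}. Section~\ref{sec:unbounded} proves Theorem~\ref{thm:unbounded}, and
Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Minors of matrices}

For an integer matrix $A$ with $n$ columns, let $E(A)$ be the family consisting of the rows of $A$ and
the $n$ unit vectors. We regard its members as linear forms on $\Rset^n$. For $Z\subseteq E(A)$, let
$U(Z)$ be the subspace on which all members of $Z$ vanish. \emph{Lattice coordinates} on $U(Z)$ are
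coordinates with respect to a basis of the lattice $U(Z)\cap\Zset^n$. The next lemma restates the minor
operations in these terms (cf.~\cite{DelPia26}).

\begin{lemma}\label{lem:minor}
Let $A$ be totally half-modular, and let $B$ be an integer matrix.
\begin{enumerate}
\item[\rm (i)] If $B$ is a minor of $A$, then there are $Z\subseteq E(A)$ and lattice coordinates on
$U(Z)$ in which the members of $E(B)$ are nonzero multiples of the restrictions of distinct members of
$E(A)\setminus Z$.
\item[\rm (ii)] If such $Z$ and coordinates exist with all multipliers equal to $\pm1$, then $B$ is a
minor of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
A pivot is a unimodular change of coordinates that exchanges a row and a unit vector, up to sign.
Deleting a column restricts all forms to the kernel of one member. The other operations delete,
rescale, or reorder members, or permute or negate coordinates. This gives (i) by induction.

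For (ii), note that every minor of $A$ is totally half-modular, and so has entries in
$\{0,\pm1,\pm2\}$. Process the members of $Z$ one at a time. If the current member is a nonzero row,
halve it if all its entries are even. It then has an entry $\pm1$, and a pivot, after a sign change if
necessary, makes it a unit vector. Once it is a unit vector, delete its column. At the end, all members
outside $Z$ have been restricted to $U(Z)$, and none of them has been halved.

The members that are to become the unit vectors of $B$ form a matrix of determinant $\pm1$. Suppose that
some of them are currently rows. These rows have a unimodular square submatrix in the columns whose
unit vectors are not among the chosen members. This submatrix has an odd entry, which is $\pm1$.
Pivoting on it increases the number of chosen members that are unit vectors. We repeat this until all of
them are, delete the unwanted rows, and adjust signs and order.
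\end{proof}

\subsection{Regular spaces}

We use standard matroid terminology~\cite{Oxley11}. A \emph{cycle} of a binary matroid is a disjoint
union of circuits, identified with its incidence vector modulo two. The Fano matroid is denoted by $F_7$
and its dual by $F_7^*$. For $s\in\Rset^X$ and $C\subseteq X$, we write $s(C)=\sum_{e\in C}s_e$.

A subspace $V\subseteq\Rset^X$ is \emph{regular} if it is the column space of a totally unimodular matrix.
Each nonzero vector of minimal support in $V$ is then a multiple of a $\{0,\pm1\}$-vector. We call
these $\{0,\pm1\}$-vectors the \emph{circuits} of $V$, and we call a circuit \emph{directed} if it is
nonnegative. Their supports are the circuits of a regular matroid $M(V)$. The circulations of a
digraph are an example. We need the following classical facts, due to Tutte, Camion, and Minty
(see~\cite{Minty66,Oxley11,Schrijver86}).

\begin{enumerate}
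\item[(R1)] Every integer vector $s\in V$ is a sum of circuits whose nonzero entries agree in sign
with $s$. The cycles of $M(V)$ are the reductions modulo two of the integer vectors in $V$.
\item[(R2)] Every regular matroid is $M(V)$ for a regular space $V$, which is unique up to negating
coordinates.
\item[(R3)] For disjoint $Y,Z\subseteq X$, the vectors of $V$ that vanish on $Z$, restricted to
$X\setminus(Y\cup Z)$, form a regular space with matroid $M(V)/Y\setminus Z$. Each of its circuits is the
restriction of a circuit of $V$ that vanishes on $Z$.
\item[(R4)] (Max-flow min-cut.) Let $W\subseteq\Rset^{Y}\times\Rset^{\{p\}}$ be regular, where $p$ is not a
loop of $M(W)$. For each cocircuit $C\cup\{p\}$, there is a partition $(C^+,C^-)$ of $C$ such that
$t'=s'(C^+)-s'(C^-)$ for all $(s',t')\in W$. For a nonnegative $s\in\Zset^Y$, the maximum of $t'$ over
$(s',t')\in W$ with $0\le s'\le s$ is attained by an integer vector, and it equals the minimum of
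$s(C^+)$ over these cocircuits.
\end{enumerate}

Let $M_1$ and $M_2$ be binary matroids that share one element $p$, which is neither a loop nor a coloop
in either. The cycles of their \emph{2-sum} are the symmetric differences of a cycle of $M_1$ and a cycle
of $M_2$ that agree on $p$. Both parts are isomorphic to minors of the 2-sum, and each 2-separation of a
connected binary matroid expresses it as a 2-sum. If $M_i=M(V_i)$ for regular spaces $V_1$ and $V_2$, then
\begin{equation}\label{eq:twosum}
\{(s_1,s_2)\colon (s_1,t)\in V_1 \text{ and } (s_2,t)\in V_2 \text{ for some } t\}
\end{equation}
is a regular space whose matroid is the 2-sum. Finally, we use the following consequence of Seymour's
splitter theorem and Tutte's characterization of regular matroids.

\begin{theorem}[Seymour~\cite{Seymour80}]\label{thm:seymour}
A 3-connected binary matroid with no $F_7$ minor is regular or isomorphic to $F_7^*$.
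\end{theorem}

\subsection{Signed spaces}

A \emph{signed space} $(V,\eps)$ consists of a regular space $V\subseteq\Rset^X$ and a homomorphism
$\eps\colon V\cap\Zset^X\to\Zset/2\Zset$. An integer vector $s\in V$ is \emph{odd} if $\eps(s)=1$, and
\emph{even} otherwise. A \emph{signature} is a set $C\subseteq X$ such that $s(C)\equiv\eps(s)\pmod 2$ for
all $s\in V\cap\Zset^X$. Signatures exist because $V\cap\Zset^X$ is a direct summand of $\Zset^X$.
For $s\ge0$, put
\[
\tau(s)=\min\{s(C)\colon C\text{ is a signature}\}.
\]

The \emph{lift} of $(V,\eps)$ is the binary matroid $\hM$ on $X\cup\{\ell\}$ whose cycles are the vectors
$(s \bmod 2,\ \eps(s))$ with $s\in V\cap\Zset^X$. The new element $\ell$ is not a loop, since a signature
exists, and $\hM/\ell=M(V)$ by (R1). If $C\cup\{\ell\}$ is a cocircuit of $\hM$, then $C$ is a signature.

\section{Structure of fractional extreme points}
\label{sec:extreme}

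In this section, $A$ is totally bimodular. Thus any $n$ members of $E(A)$ have determinant in
$\{0,\pm1,\pm2\}$. We write the polytope \eqref{eq:system} as $P=\{x\colon a_ix\le h_i \text{ for } i\in I\}$,
where each $a_i$ is a member of $E(A)$ or its negative. We fix an extreme point $v\notin\Zset^n$ of $P$.
Let $X\subseteq I$ index the constraints that are tight at $v$, and let $N$ be the matrix with rows $a_i$,
$i\in X$.

\subsection{Cuts and roundings}

Every nonsingular $n\times n$ submatrix $N_0$ of $N$ has determinant $\pm2$, since otherwise $v$ would be
integral. Hence $NN_0^{-1}$ contains an identity matrix and has all its maximal minors in $\{0,\pm1\}$,
so it is totally unimodular. It follows that $V=\{Ng\colon g\in\Rset^n\}$ is a regular space. It also
follows that
\[
\Lambda=\{g\in\Rset^n\colon Ng\in\Zset^X\}=N_0^{-1}\Zset^n
\]
contains $\Zset^n$ as a subgroup of index two. Note that $v\in\Lambda\setminus\Zset^n$. For $g\in\Lambda$, we
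put $\eps(Ng)=0$ if $g\in\Zset^n$, and $\eps(Ng)=1$ otherwise. We call $(V,\eps)$ the \emph{signed space at}
$v$. The \emph{slack vector} of $x\in P$ is the nonnegative vector $N(v-x)\in V$.

\begin{lemma}\label{lem:cut}
If $x\in P'$, then its slack vector $s$ satisfies $\tau(s)\ge1$.
\end{lemma}
\begin{proof}
Let $C$ be a signature, and let $w=\sum_{i\in C}a_i$. For $g\in\Lambda$, the integer $wg=(Ng)(C)$ is even
exactly when $g\in\Zset^n$. Hence $w/2$ is an integer vector and $wv$ is odd. Since $wx\le wv$ is valid for
$P$, the inequality $wx/2\le(wv-1)/2$ is a Chv\'atal--Gomory cut. It says that $s(C)\ge1$.
\end{proof}

The next lemma is essentially due to Veselov and Chirkov~\cite{VeselovC09}.

\begin{lemma}\label{lem:round}
Let $Ng$ be a circuit of $V$. Then $|fg|\le1$ for each $f\in E(A)$. If the circuit is odd and directed,
then $v-g$ is an integer point of $P$.
\end{lemma}
\begin{proof}
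By minimality of the support, $n-1$ linearly independent rows of $N$ vanish at $g$. Add a row $a_j$ of $N$
with $a_jg=\pm1$. These $n$ rows have determinant $\pm2$. Replacing $a_j$ by $f$ multiplies the determinant by
$\pm fg$, so $|fg|\le1$.

If the circuit is odd, then $v$ and $g$ both lie in $\Lambda\setminus\Zset^n$, and hence $v-g\in\Zset^n$. If it
is also directed, then $v-g$ satisfies the constraints in $X$. For $i\notin X$, we have
$a_i(v-g)\le a_iv+1<h_i+1$, and integrality gives $a_i(v-g)\le h_i$.
\end{proof}

\subsection{Fano minors}

\begin{lemma}\label{lem:fano}
If the lift $\hM$ of the signed space at $v$ has an $F_7$ minor, then $A_4$ is a minor of $A$.
\end{lemma}
\begin{proof}
Let $\hM/Y\setminus Z\cong F_7$. We first arrange that $\ell\notin Y\cup Z$. Since $\hM/\ell$ is regular,
$\ell\notin Y$. Suppose that $\ell\in Z$, and let $M'=\hM/Y\setminus(Z\setminus\{\ell\})$. If $\ell$ were a loop
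or a coloop of $M'$, then $M'/\ell\cong F_7$, which is again impossible. So $\ell$ is parallel in $M'$ to one
of the seven points, and we delete that point instead of $\ell$.

We may also assume that $Y$ is independent in $\hM$. As $\ell$ is not a loop of the minor, $Y$ is then
independent in $M(V)$. Let $K=X\setminus(Y\cup Z)$, and let $U=\{g\colon a_ig=0\text{ for }i\in Z\}$. The map
$g\mapsto (Ng)|_K$ is injective on $U$. By (R3), its image $V_K$ is a regular space with matroid $F_7/\ell$.
This matroid has six elements and rank two, so $\dim U=4$. By (R3) and injectivity, if the image of $g\in U$ is
a circuit of $V_K$, then $Ng$ is a circuit of $V$.

Label the elements of $K$ by the pairs from $\{1,2,3,4\}$ so that
\[
\{12,13,14\},\quad\{\ell,12,34\},\quad\{\ell,13,24\},\quad\{\ell,14,23\}
\]
are lines of $F_7$. These lines give four circuits of $V_K$, with preimages $g_0,g_1,g_2,g_3\in U\cap\Lambda$.
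Here $Ng_0$ is even, and the other three are odd. Let $f_{ij}=\pm a_{ij}|_U$, and let $\chi_{ij}$ be the unit
vectors of $\Rset^K$. We can choose the signs of the $f_{ij}$ and of $g_1,g_2,g_3$ so that the values of the six
forms at $g_0,\ldots,g_3$ are, respectively,
\[
\chi_{12}+\chi_{13}+\chi_{14},\qquad \chi_{12}-\chi_{34},\qquad \chi_{13}-\chi_{24},\qquad \chi_{14}-\chi_{23}.
\]
A linear combination of these vectors is integral only if its coefficients are integers. Hence
$g_0,\ldots,g_3$ is a basis of $U\cap\Lambda$, and $U\cap\Zset^n$ consists of the integer combinations in which
the coefficients of $g_1,g_2,g_3$ have an even sum.

Define coordinates $t_1,\ldots,t_4$ on $U$ by
\[
g_0=(1,0,0,0),\quad g_1=\tfrac12(1,1,-1,-1),\quad g_2=\tfrac12(1,-1,1,-1),\quad g_3=\tfrac12(1,-1,-1,1).
\]
Then $f_{ij}=t_i+t_j$. The four vectors have determinant $\pm1/2$, so they generate
$\Zset^4\cup(\Zset+\frac12)^4$, and $U\cap\Zset^n$ corresponds to $\Zset^4$. Thus the $t_i$ are lattice coordinates.

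Since $g_1\notin\Zset^n$, some unit vector $f\in E(A)$ takes a non-integer value at $g_1$. In the coordinates
$t_i$, the restriction of $f$ has integer coefficients with an odd sum. The circuits of $F_7/\ell$ are the pairs
$\{12,34\}$, $\{13,24\}$, $\{14,23\}$ and their transversals. Therefore the four unit vectors, and the vectors
$\frac12(\pm1,\pm1,\pm1,\pm1)$ whose signs are not all equal, are mapped to circuits of $V_K$. By
Lemma~\ref{lem:round}, $|f|\le1$ at each of them. The unit vectors show that all coefficients of $f$ are $0$ or
$\pm1$. If three were nonzero, $f$ would take the value $3/2$ at one of the other vectors. So exactly one is
nonzero, and we may assume $f|_U=\pm t_4$ after permuting the indices.

Now use the lattice coordinates $x_1=-t_4$, $x_2=t_1+t_4$, $x_3=t_2+t_4$, $x_4=t_3+t_4$. These are four of our
seven forms, and the other three are
\[
t_1+t_2=2x_1+x_2+x_3,\qquad t_1+t_3=2x_1+x_2+x_4,\qquad t_2+t_3=2x_1+x_3+x_4,
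\]
which are the rows of $A_4$. The seven forms are nonzero and pairwise nonparallel on $U$, so they come from
distinct members of $E(A)$ that are not used to define $U$. Lemma~\ref{lem:minor}(ii) completes the proof.
\end{proof}

\section{Packing odd directed circuits}
\label{sec:packing}

In this section we prove the following min-max theorem, and we deduce Theorem~\ref{thm:bimodular} from it.

\begin{theorem}\label{thm:packing}
Let $(V,\eps)$ be a signed space whose lift has no $F_7$ minor. Every nonnegative integer vector $s\in V$ is a
sum of directed circuits of which $\tau(s)$ are odd.
\end{theorem}

No decomposition has more than $\tau(s)$ odd terms, because each odd vector meets each signature. Moreover, by
(R1), an odd nonnegative integer vector is a sum of directed circuits, at least one of which is odd. It
therefore suffices to write $s$ as a sum of nonnegative integer vectors of $V$ with at least $\tau(s)$ odd
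terms. We call such a decomposition \emph{good}.

\subsection{Two basic cases}

\begin{lemma}\label{lem:flow}
Let $W$ and $p$ be as in {\rm (R4)}, and let $(s,t)\in W$ be an integer vector with $s\ge0$. There are a
cocircuit $C\cup\{p\}$ of $M(W)$ and a decomposition of $(s,t)$ into circuits $(d_j,t_j)$ with $d_j\ge0$ such that
exactly $s(C)$ of the $t_j$ are nonzero.
\end{lemma}
\begin{proof}
By (R4), there are a cocircuit $C\cup\{p\}$ and an integer vector $(s',t')\in W$ with $0\le s'\le s$ and
$t'=s(C^+)$. Since $t=s(C^+)-s(C^-)$, we have $t-t'=-s(C^-)$. Apply (R1) separately to $(s',t')$ and to
$(s-s',t-t')$. The first decomposition has $s(C^+)$ circuits through $p$, and the second has $s(C^-)$.
\end{proof}

\begin{lemma}\label{lem:K4}
Let $V$ be the space of circulations of a loopless digraph on the nodes $1,2,3,4$ with arc set $X$, and let
$\eps(s)=s(X)\bmod 2$. Every nonnegative integer vector $s\in V$ has a good decomposition.
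\end{lemma}
\begin{proof}
The signatures are the complements of cuts. Let $w_{ij}$ be the total value of $s$ on the arcs between $i$ and
$j$, in both directions. Then $\tau=\tau(s)$ is the least $w$-weight of a triangle or a perfect matching of
$K_4$, and these seven weights all have the parity $\eps(s)$.

There is nothing to prove if $\tau=0$, so let $\tau>0$. It suffices to find a directed triangle in the support of
$s$ whose three nodes span weight larger than $\tau$, and hence at least $\tau+2$. Indeed, subtracting this odd
circuit lowers that weight by three and each of the other six weights by one, so we can apply induction on $s(X)$.

The support of $s$ is not bipartite, since $\tau>0$. Its components are strongly connected, and so it contains an
odd directed cycle, say $1\to2\to3\to1$. We are done unless $w_{12}+w_{13}+w_{23}=\tau$. In that case, for
$\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{eq:spoke}
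w_{i4}\ge\tau-w_{jk}=w_{ij}+w_{ik}>0.
\end{equation}
Thus each of $1,2,3$ is an in-neighbor or an out-neighbor of node $4$ in the support, and both kinds occur because
$s$ is a circulation. Start at an out-neighbor and follow the triangle until the next node is an in-neighbor.
This gives a directed triangle $4\to i\to j\to4$. By \eqref{eq:spoke}, its weight is
$w_{ij}+w_{i4}+w_{j4}\ge\tau+2w_{ij}>\tau$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $\hM$ be the lift, and let $M=M(V)=\hM/\ell$. We use induction first on the rank of $\hM$ and then on $|X|$.

Suppose that $\hM$ is regular, say $\hM=M(W)$. By (R2) and (R3), we can choose $W$ so that its projection onto
$\Rset^X$ is $V$. Then $s$ extends to a vector $(s,t)\in W$, and $t$ is an integer by (R4). Apply
Lemma~\ref{lem:flow} with $p=\ell$. The set $C$ is a signature, and $d_j$ is odd whenever $t_j=\pm1$. Hence the
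$d_j$ form a good decomposition.

Suppose next that $M$ is disconnected. Then $V$ is a direct sum of two regular spaces on disjoint nonempty sets,
and their lifts are restrictions of $\hM$. The signatures of $(V,\eps)$ are the unions of one signature from each
part. So $\tau$ is additive, and we apply induction to the two parts.

From now on, $M$ is connected and $\hM$ is not regular. Then $\ell$ is neither a loop nor a coloop, and so $\hM$
is connected. If the simplification of $\hM$ is 3-connected, it is $F_7^*$ by Theorem~\ref{thm:seymour}. No
element is parallel to $\ell$, because $M$ has no loop. Since $F_7^*/\ell\cong M(K_4)$, (R2) shows that $V$ is the
space of circulations of a loopless digraph on four nodes. All circuits of $\hM$ have size two or four, so
$\eps(s')\equiv s'(X)\pmod2$ for every integer vector $s'\in V$. Lemma~\ref{lem:K4} applies.

In the remaining case, the simplification has a 2-separation. Hence $\hM$ has a 2-separation
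$(X_1,X_2\cup\{\ell\})$ in which $X_1$ has rank at least two and $X_2\ne\emptyset$. Write $\hM$ as the 2-sum of $M_1$
on $X_1\cup\{p\}$ and $\hM_2$ on $X_2\cup\{p,\ell\}$. As $M$ is connected, $p$ is neither a loop nor a coloop of
$M_2=\hM_2/\ell$, and $M$ is the 2-sum of $M_1$ and $M_2$. These two matroids are therefore regular. By (R2), we can
choose regular spaces $V_1$ and $V_2$ for them so that $V$ is given by \eqref{eq:twosum}. For an integer vector
$(s_1,s_2)\in V$, the value $t$ in \eqref{eq:twosum} is unique and integral by (R4). The matroid $\hM_2$ is the lift
of a signed space $(V_2,\eps_2)$, and the definition of the 2-sum gives $\eps(s_1,s_2)=\eps_2(s_2,t)$.

Write the given vector as $s=(s_1,s_2)$, and apply Lemma~\ref{lem:flow} to $(s_1,t)\in V_1$. We obtain a cocircuit
$C_1\cup\{p\}$ and circuits $(d_j,t_j)$. Let $k^+$ and $k^-$ count those with $t_j=1$ and $t_j=-1$, respectively.
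Then $k^+-k^-=t$ and $k^++k^-=s(C_1)$. Define a signed space on $X_2\cup\{p^+,p^-\}$ by
\[
\tilde V=\{(u,t^+,t^-)\colon(u,t^+-t^-)\in V_2\},\qquad \tilde\eps(u,t^+,t^-)=\eps_2(u,t^+-t^-).
\]
Its lift is $\hM_2$ with $p$ replaced by two parallel elements. This lift has no $F_7$ minor, and its rank is smaller
than that of $\hM$ because $X_1$ has rank at least two. The vector $\tilde s=(s_2,k^+,k^-)$ belongs to $\tilde V$.

We claim that $\tau(\tilde s)\ge\tau(s)$. The vector $(0,1,1)\in\tilde V$ is even, so a signature of
$(\tilde V,\tilde\eps)$ contains both or neither of $p^+$ and $p^-$. If it contains neither, it is a signature of
$(V,\eps)$. If it contains both, replace them by $C_1$. The result is a signature of $(V,\eps)$, because
$t'\equiv s'(C_1)\pmod2$ for every integer vector $(s',t')\in V_1$. In both cases the weight is unchanged, which
proves the claim.

By induction, $\tilde s$ has a good decomposition. In its terms, replace the $k^+$ units on $p^+$ by the $k^+$
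vectors $d_j$ with $t_j=1$, one for each unit. Likewise, replace the units on $p^-$ by the vectors $d_j$ with
$t_j=-1$. Each term becomes a nonnegative integer vector of $V$ with the same parity. Together with the vectors
$(d_j,0)$ for which $t_j=0$, they form a good decomposition of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bimodular}]
Necessity holds because the Edmonds--Johnson property is inherited by minors and $A_4$ lacks it. For sufficiency,
suppose that $A$ has no $A_4$ minor, and let $P$ be as in \eqref{eq:system}. It is enough to show that, for each
rational $x\in P'$ and each $c\in\Rset^n$, some integer point of $P$ has objective value at least $cx$.

Let $v$ be an extreme point of $P$ that maximizes $c$. If $v$ is integral, we are done. Otherwise we use the notation
of Section~\ref{sec:extreme}. By linear programming duality, $c=yN$ for some $y\ge0$. Let $s$ be the slack vector of
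$x$, and choose a positive integer $m$ such that $ms$ is integral. Lemma~\ref{lem:cut} gives $\tau(ms)\ge m$. By
Lemma~\ref{lem:fano} and Theorem~\ref{thm:packing}, $ms$ is a sum of directed circuits of which at least $m$ are odd.
Since $y\ge0$, one of these odd circuits $Ng$ satisfies $yNg\le ys$, that is, $cg\le c(v-x)$. By
Lemma~\ref{lem:round}, $v-g$ is an integer point of $P$, and $c(v-g)\ge cx$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oneline}]
Let $S$ be a nonsingular square submatrix that meets the exceptional row or column. Some cofactor of $S$ along this
row or column is nonzero, and hence equals $\pm1$. So $\pm1/\det S$ is an entry of $S^{-1}$, which gives
$|\det S|\le2$. Thus the matrix is totally bimodular, and Theorem~\ref{thm:bimodular} applies.
\end{proof}

\section{A logarithmic lower bound on the rank}
\label{sec:unbounded}

\subsection{The matrices and their minors}

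We use $5k$ variables $p_i,y_i,z_i,\alpha_i,\beta_i$, $i=1,\ldots,k$, and the abbreviations
\[
p_{k+1}=0,\qquad q_i=p_{i+1}+2z_i+1,\qquad r_i=p_i-q_i+2y_i.
\]
Let $P_k\subseteq\Rset^{5k}$ be defined by the following constraints for $i=1,\ldots,k$:
\begin{gather}
p_i-\alpha_i,\quad q_i-\alpha_i,\quad \beta_i-p_i,\quad \beta_i-q_i,\quad r_i\ \in[0,1],\label{eq:rows}\\
\alpha_i\in[-1,0],\qquad \beta_i\in[0,1],\qquad p_i,y_i,z_i\in[-2,2].\notag
\end{gather}
The rows of $B_k$ are the linear parts of the $5k$ affine forms in \eqref{eq:rows}. Then $P_k$ has the form
\eqref{eq:system} with $A=B_k$.

Define a graph $G_k$ on the nodes $\nd{o}$ and $\nd{p}_i,\nd{q}_i,\nd{r}_i,\nd{a}_i,\nd{b}_i$, and put
$\nd{p}_{k+1}=\nd{o}$. Each of $\nd{a}_i$ and $\nd{b}_i$ is joined to $\nd{o}$, $\nd{p}_i$, and $\nd{q}_i$. The other edges
are $\nd{o}\nd{p}_i$, $\nd{p}_i\nd{r}_i$, $\nd{r}_i\nd{q}_i$, and $\nd{q}_i\nd{p}_{i+1}$. Following~\cite{DelPia26}, we call
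the edges of the last two kinds \emph{light}. A point of $\Rset^{5k}$ defines a potential $\varphi$ on the nodes by
\begin{gather*}
\varphi(\nd{o})=0,\qquad\varphi(\nd{p}_i)=p_i,\qquad\varphi(\nd{a}_i)=\alpha_i,\qquad\varphi(\nd{b}_i)=\beta_i,\\
\varphi(\nd{q}_i)=p_{i+1}+2z_i,\qquad\varphi(\nd{r}_i)=\varphi(\nd{q}_i)-2y_i.
\end{gather*}
This is a linear bijection onto the potentials that vanish at $\nd{o}$. The point is integral if and only if $\varphi$
is integral and has an even difference across each light edge. The members of $E(B_k)$ correspond to the edges of
$G_k$: each is the potential difference across its edge, divided by two if the edge is light. The unit vectors
correspond to the spanning tree formed by $\nd{o}\nd{p}_i$, $\nd{o}\nd{a}_i$, $\nd{o}\nd{b}_i$, and the light edges.

\begin{lemma}\label{lem:nominor}
The matrix $B_k$ is totally half-modular, and it has no minor equal to $A_3$, $A_4$, or $A_6$.
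\end{lemma}
\begin{proof}
By the description above, $B_k$ arises from the transpose of a network matrix by doubling the columns of the $y_i$ and
$z_i$. So each nonsingular square submatrix is a unimodular matrix times a diagonal matrix with entries $1$ and $2$, and
its inverse is half-integral.

Consider a minor with $n'$ columns, and take $Z$ from Lemma~\ref{lem:minor}(i). The edges in $Z$ divide the nodes of
$G_k$ into $n'+1$ connected \emph{parts}, and $U(Z)$ consists of the potentials that are constant on each part. Every
nonzero form of the minor is a multiple of the difference between two adjacent parts.

If $n'=2$, there are at most three pairwise nonparallel such forms. By Lemma~\ref{lem:minor}(ii), setting the first
variable and the third row of $A_4$ to zero gives the minor
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, which has four. Hence $A_4$ is not a minor of $B_k$.

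Suppose that $A_3$ is a minor. The six members of $E(A_3)$ are primitive and pairwise nonparallel, so there are four
pairwise adjacent parts. Call two parts \emph{equivalent} if they are connected by light edges after each part is
contracted. On $U(Z)\cap\Zset^{5k}$, the difference between two distinct parts takes exactly the even values if they are
equivalent, and all integer values otherwise. Hence, up to sign, the corresponding member of $E(A_3)$ is half the
difference in the first case and the difference itself in the second. No three members of $E(A_3)$ sum to zero modulo
two. Therefore no three parts are pairwise equivalent, and no three are pairwise inequivalent. It follows that there
are two equivalence classes of size two. In particular, every part is incident to a light edge.

The graph $G_k$ has a tree decomposition with the bags
\[
\{\nd{o},\nd{p}_i,\nd{q}_i,\nd{a}_i,\nd{b}_i\},\qquad\{\nd{p}_i,\nd{q}_i,\nd{r}_i\},\qquad\{\nd{o},\nd{q}_i,\nd{p}_{i+1}\}.
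\]
The bags of the first and third kinds alternate along a path, and each bag of the second kind is a leaf. Since the four
parts are connected and pairwise adjacent, the Helly property of subtrees gives a bag that meets all of them. This bag is
of the first kind. One part meets it and avoids $\{\nd{o},\nd{p}_i,\nd{q}_i\}$, and so that part is $\{\nd{a}_i\}$ or
$\{\nd{b}_i\}$. It is not incident to a light edge, a contradiction.

Finally, $G_k$ is planar. Indeed, after the missing edges $\nd{o}\nd{q}_i$ are added, it is obtained by gluing triangles
and subdivisions of $K_5$ minus an edge along single edges. By Lemma~\ref{lem:minor}(i), the matroid of $E(B)$ is
therefore cographic for every minor $B$ of $B_k$. The matroid of $E(A_6)$ is the cycle matroid of the graph formed by a
$K_{2,3}$ with sides $\{a,b\}$ and $\{o,\gamma,\delta\}$, a triangle $ocd$, and the edges $c\gamma$ and
$d\delta$~\cite{DelPia26}. Contracting $cd$ exhibits a $K_{3,3}$, so this matroid is not cographic.
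\end{proof}

\subsection{Integer points and sequences of bits}

Let $\mu=(\mu_1,\ldots,\mu_k)$ be a sequence of probability distributions on $\{-1,0,1\}$. Define a point $w(\mu)$ by
\[
p_i=0,\qquad z_i=-\frac12,\qquad y_i=\frac{\mu_i(0)}{2},\qquad \beta_i=-\alpha_i=\frac{1-\mu_i(1)}{2}.
\]
At this point $q_i=0$ and $r_i=\mu_i(0)$, so $w(\mu)\in P_k$. The map $w$ is affine.

\begin{lemma}\label{lem:bits}
The following statements hold.
\begin{enumerate}
\item[\rm (i)] Let $\xi_1,\ldots,\xi_{k+1}\in\{0,1\}$ with $\xi_{k+1}=0$, and let $\mu_i$ be the point mass at
$\xi_{i+1}-\xi_i$. Then $w(\mu)$ is the midpoint of two integer points of $P_k$.
\item[\rm (ii)] If the means of $\mu_1,\ldots,\mu_k$ have a positive sum, then $w(\mu)\notin(P_k)_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $\theta\in\{1,-1\}$, and put
\[
p_i=\theta\xi_i,\quad q_i=\theta(1-\xi_{i+1}),\quad r_i=|p_i-q_i|,\quad
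\alpha_i=\min\{0,p_i,q_i\},\quad\beta_i=\max\{0,p_i,q_i\}.
\]
The corresponding $y_i$ and $z_i$ are integers in $[-2,2]$, and all constraints hold. The pair
$(\beta_i-\alpha_i,r_i)$ is $(0,0)$, $(1,1)$, or $(1,0)$ when $\xi_{i+1}-\xi_i$ is $1$, $0$, or $-1$, respectively.
Averaging over $\theta$ gives $w(\mu)$.

For (ii), consider an integer point of $P_k$, and let $\xi_i\in\{0,1\}$ be the parity of $p_i$. Then $q_i$ has parity
$1-\xi_{i+1}$. We have $r_i=1$ if exactly one of $p_i$ and $q_i$ is odd, and $r_i=0$ otherwise. The interval
$[\alpha_i,\beta_i]$ contains $0$, $p_i$, and $q_i$, so its length is at least one if $p_i$ or $q_i$ is odd. In all cases,
$2(\beta_i-\alpha_i)-r_i\ge\xi_i+1-\xi_{i+1}$. Since $\xi_{k+1}=0$, the inequality
\[
\sum_{i=1}^k\bigl(2(\beta_i-\alpha_i)-r_i\bigr)\ge k
\]
is valid for $(P_k)_I$. At $w(\mu)$, its $i$-th term is $1-(\mu_i(1)-\mu_i(-1))$, so the inequality is violated.
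\end{proof}

\subsection{Points that survive many rounds}

The next lemma is a variant of the protection arguments in~\cite{BureshGHMP06,ChvatalCH89}.

\begin{lemma}\label{lem:protect}
Let $P\subseteq\Rset^n$ be a rational polytope, let $D\ge2$ be an integer, and let
$P\cap\frac1D\Zset^n\supseteq\Ffam_0\supseteq\Ffam_1\supseteq\cdots$. Suppose that each point of $\Ffam_{j+1}$ is a convex
combination of points of $\Ffam_j$ in which some integer point has a positive coefficient. Then
$\Ffam_{(D-1)t}\subseteq P^{(t)}$ for every $t\ge0$.
\end{lemma}
\begin{proof}
Let $c\in\Zset^n$, and let $x'\in\Ffam_{j+1}$ with $cx'\notin\Zset$. The integer point in the combination for $x'$ has a
different objective value from $x'$. Hence some point of $\Ffam_j$ has a larger value, and this value is at least $cx'+1/D$.

We now use induction on $t$; the case $t=0$ is trivial. Let $x\in\Ffam_{(D-1)t}$ with $t\ge1$, and let $cx'\le\delta$ be valid
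for all $x'\in P^{(t-1)}$. Starting from $x$, apply the step above as long as the value is smaller than $\lceil cx\rceil$. After
at most $D-1$ steps, we reach a point of $\Ffam_{(D-1)(t-1)}\subseteq P^{(t-1)}$ with value at least $\lceil cx\rceil$. Thus
$cx\le\lceil cx\rceil\le\lfloor\delta\rfloor$, and so $x\in P^{(t)}$.
\end{proof}

We call a random bit \emph{high} if it equals $1$ with probability $2/3$, and \emph{low} if it equals $1$ with probability $1/3$.
The difference of two independent high bits and the difference of two independent low bits have the same distribution $\gamma$,
given by $\gamma(1)=\gamma(-1)=2/9$ and $\gamma(0)=5/9$.

Put $L_j=3\cdot2^j-1$, so that $L_0=2$ and $L_{j+1}=2L_j+1$. A \emph{$j$-pattern} assigns bits to some of the positions
$1,\ldots,k+1$, subject to two conditions. Positions $1$ and $k+1$ receive the bit $0$, and the distance between consecutive
assigned positions is either one or at least $L_j$. A pattern defines a sequence $\mu$ as follows. Let $i<i'$ be consecutive
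assigned positions, with bits $\sigma$ and $\sigma'$.
\begin{itemize}
\item If $i'=i+1$, then $\mu_i$ is the point mass at $\sigma'-\sigma$.
\item Otherwise we call $(i,i')$ a \emph{gap}. Then $\mu_i$ is the distribution of a high bit minus $\sigma$, and $\mu_{i'-1}$ is the
distribution of $\sigma'$ minus a low bit. All of $\mu_{i+1},\ldots,\mu_{i'-2}$ are equal to $\gamma$.
\end{itemize}
Let $\Ffam_j$ consist of the integer points of $P_k$ and the points $w(\mu)$ defined by $j$-patterns. These sets decrease with $j$.
All probabilities in $\mu$ are multiples of $1/9$, so $\Ffam_0\subseteq P_k\cap\frac1{18}\Zset^{5k}$.

\begin{lemma}\label{lem:refine}
Each point of $\Ffam_{j+1}$ is a convex combination of points of $\Ffam_j$ in which some integer point has a positive coefficient.
\end{lemma}
\begin{proof}
This is trivial for integer points. Take a $(j+1)$-pattern with sequence $\mu$. We refine it at random, independently in each gap
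$(i,i')$. Let $h=i+L_j$, so that $i'-(h+1)\ge L_j$. Draw a pair of bits $(\eta,\eta')$ with
\[
\Pr(1,0)=\tfrac7{18},\qquad\Pr(0,1)=\tfrac1{18},\qquad\Pr(0,0)=\Pr(1,1)=\tfrac5{18}.
\]
Then $\eta$ is high and $\eta'$ is low. Independently, choose one of the following operations, each with probability $1/2$.
\begin{itemize}
\item \emph{Fill.} Assign $\eta$ to $h$ and $\eta'$ to $h+1$. Assign independent high bits to $i+1,\ldots,h-1$, and independent low
bits to $h+2,\ldots,i'-1$.
\item \emph{Split.} Assign $\eta'$ to $h$ and $\eta$ to $h+1$, and leave the two gaps $(i,h)$ and $(h+1,i')$.
\end{itemize}
The result is a $j$-pattern. Let $\tilde\mu$ be its sequence. We check that the expectation of $\tilde\mu_m$ is $\mu_m$ for
$i\le m<i'$.

First let $m\ne h$. Given a fill, the claim follows from the two descriptions of $\gamma$ and the definitions of $\mu_i$ and
$\mu_{i'-1}$. Given a split, only $m=h-1$ and $m=h+1$ are affected. The expectation of $\tilde\mu_{h-1}$ is the distribution of
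$\eta'$ minus an independent low bit. That of $\tilde\mu_{h+1}$ is the distribution of an independent high bit minus $\eta$. Both
equal $\gamma$. For $m=h$, the difference is $\eta'-\eta$ after a fill and $\eta-\eta'$ after a split. So each of the values $1$ and
$-1$ has probability $(7/18+1/18)/2=2/9$, and the expectation is again $\gamma$.

Since $w$ is affine, $w(\mu)$ is the expectation of $w(\tilde\mu)\in\Ffam_j$. With positive probability, all gaps are filled. In that
event, Lemma~\ref{lem:bits}(i) allows us to replace $w(\tilde\mu)$ by two integer points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
By Lemma~\ref{lem:nominor}, only the bound on the rank remains. Let $t=\lfloor\frac1{17}\log_2\frac{k+1}{3}\rfloor$, so that
$k\ge L_{17t}$. The pattern that assigns only the positions $1$ and $k+1$ is then a $17t$-pattern. Let $\mu$ be its sequence. By
Lemmas~\ref{lem:protect} and~\ref{lem:refine} with $D=18$, we have $w(\mu)\in P_k^{(t)}$. The means of $\mu_1,\ldots,\mu_k$ are
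$2/3,0,\ldots,0,-1/3$, so $w(\mu)\notin(P_k)_I$ by Lemma~\ref{lem:bits}(ii). Hence the Chv\'atal rank of $P_k$ is at least $t+1$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The Gerards--Schrijver conjecture is true when all subdeterminants are smaller than four in absolute value, and Del Pia's matrix
$A_6$ shows that this range cannot be extended. Without a bound on the subdeterminants, the two excluded minors do not bound the
strong Chv\'atal rank by any constant.

We have not determined all minimal totally half-modular matrices without the Edmonds--Johnson property, nor whether there are
finitely many. Theorem~\ref{thm:bimodular} shows that every such matrix with no $A_4$ minor has a subdeterminant of absolute value at
least four. Theorem~\ref{thm:unbounded} makes no claim about excluding the other two counterexamples in~\cite{DelPia26}.

Two quantitative questions also remain. The subdeterminants of $B_k$ grow with $k$, so it is possible that the strong Chv\'atal rank
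of a totally half-modular matrix without $A_3$ and $A_4$ is bounded by a function of its largest subdeterminant. We also do not know
whether the rank of such matrices can grow faster than logarithmically in their size.

\end{document}
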